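\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{unthm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sP}{\#\mathsf{P}}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\CP}{\mathsf{C}_{=}\mathsf{P}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\UP}{\mathsf{UP}}
\newcommand{\oP}{{\oplus}\mathsf{P}}
\newcommand{\gap}{\mathrm{gap}}

\title{The odd Littlewood-Richardson rule is universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ellis's odd Littlewood-Richardson rule writes the structure constants of the odd Schur functions as signed counts of tableaux. We prove the converse: every signed count of efficiently recognizable objects is an odd Littlewood-Richardson coefficient. More precisely, for each $f\in\GapP$, a polynomial time algorithm turns an input into three Young diagrams whose odd coefficient is exactly the value of $f$. It follows that a cancellation-free odd rule exists if and only if $\UP=\PP$, an equality which would collapse the polynomial hierarchy. We also determine the complexity of the vanishing, the positivity, and the parity of these coefficients.
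\end{abstract}

\maketitle

\setcounter{tocdepth}{1} \tableofcontents

%
\section{Introduction}
%

\subsection{Rules with and without signs}\label{subsec-story}

The classical Littlewood-Richardson rule exhibits each coefficient in a product of two Schur functions as the size of a set of tableaux. These numbers are hard to compute. Narayanan proved $\sP$-completeness for partitions written in binary \cite{Nar}. Panova has recently proved $\sP$-completeness under Turing reductions for partitions written in unary (\cite{Pan}, which we cite through \cite{LP}). Nevertheless, by the saturation theorem of Knutson and Tao \cite{KT}, one can decide in polynomial time whether a coefficient is zero; see \cite{BI}.

Ellis, Khovanov, and Lauda introduced odd symmetric functions, in which distinct variables anticommute \cite{EK}, \cite{EKL}. These have since been applied to the representation theory of spin symmetric groups \cite{BK}. The odd Schur functions $s_\lambda$ form a basis, and the \textit{odd Littlewood-Richardson coefficients} are the integers defined by
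\begin{equation*}
s_\mu s_\nu=\sum_\lambda c_{\mu\nu}^\lambda s_\lambda.
\end{equation*}
The main theorem of \cite{Ellis} computes $c_{\mu\nu}^\lambda$ by attaching a sign to each classical Littlewood-Richardson tableau. Li gave a second signed formula, using Hopf algebras \cite{Li}. Terms do cancel in these formulas: the two tableaux for $c_{(2,1)(2,1)}^{(3,2,1)}$ have opposite signs. One would therefore like a \textit{cancellation-free} rule, giving $|c_{\mu\nu}^\lambda|$ as the size of a set, or at least a criterion for $c_{\mu\nu}^\lambda\neq0$. The purpose of this paper is to determine how far the odd rule can be improved.

We use the standard formalization of a combinatorial rule \cite{Pak}. A function on finite strings is in $\sP$ if it counts witnesses which have polynomial length and can be recognized in polynomial time. It is in $\GapP$ if it is a difference of two such functions \cite{FFK}. Partitions will always be given as Young diagrams, that is, in unary. This makes it easier for a rule to qualify, and so makes hardness results stronger. Ellis's rule shows that $(\lambda,\mu,\nu)\mapsto c_{\mu\nu}^\lambda$ is in $\GapP$. We say that a cancellation-free odd rule exists if $(\lambda,\mu,\nu)\mapsto|c_{\mu\nu}^\lambda|$ is in $\sP$.

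The closest precedent for our results concerns the Murnaghan-Nakayama rule. Ikenmeyer, Pak, and Panova \cite{IPP} proved that the vanishing of symmetric group characters is $\CP$-complete. They deduced that the absolute values of characters are not in $\sP$ unless the polynomial hierarchy collapses. We borrow this way of ruling out a positive formula. Their reduction encodes set partition problems in cycle types, and ours is unrelated to it. We know of no earlier hardness result for the odd coefficients.

\subsection{Outline of this paper}

Section \ref{sec-review} recalls the odd rule and uses it to pass from tableaux to chains of vertical strips. In Section \ref{sec-schedules} we show that the cancellations among such chains can be programmed to carry out a computation in an exterior algebra. Section \ref{subsec-circuits} then proves the following converse of the odd rule.

\begin{unthm} For every $f\in\GapP$ there is a polynomial time algorithm which, given a string $X$, draws Young diagrams $\lambda,\mu,\nu$ with $c_{\mu\nu}^\lambda=f(X)$.\end{unthm}

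\noindent A single coefficient is used, with no sign or factor to be removed afterwards. Together with Ellis's rule, this says that the functions obtainable from odd coefficients by a polynomial time substitution are exactly those in $\GapP$. In Section \ref{subsec-consequences} we answer the questions raised above; the complexity classes involved are recalled there.

\begin{unthm} A cancellation-free odd Littlewood-Richardson rule exists if and only if $\UP=\PP$. Deciding whether $c_{\mu\nu}^\lambda$ is zero, positive, or odd is complete under many-one reductions for $\CP$, $\PP$, and $\oP$, respectively.\end{unthm}

\noindent The statement about parity also holds for the classical coefficients.

%
\section{Review of the odd Littlewood-Richardson rule}\label{sec-review}
%

\subsection{The rule and a change of sign}

Diagrams are drawn with the longest row on top, and $\lambda^T$ is the transpose of $\lambda$. Put $N(\lambda)=\sum_{i<j}\lambda_i\lambda_j$. Given a semistandard tableau $S$ of shape $\lambda/\mu$ with positive entries, fill the boxes of $\mu$ with zeros. Let $N^<(S)$ be the number of pairs $(B',B)$ of boxes of $\lambda$ such that $B'$ is in a strictly higher row than $B$ and has a strictly smaller entry.

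We call $S$ a \textit{Littlewood-Richardson tableau} if it satisfies the Yamanouchi condition: when the rows of $\lambda/\mu$ are read from right to left, starting at the top, the number of entries $i+1$ never exceeds the number of entries $i$. The next theorem is the only fact about odd Schur functions that we need.

\begin{thm}[\cite{Ellis}, Section 4.2]\label{thm-rule} We have
\begin{equation}\label{eqn-rule}
c_{\mu\nu}^\lambda=(-1)^{N(\mu)+N(\lambda)}\sum_S(-1)^{N^<(S)},
\end{equation}
where $S$ runs over the Littlewood-Richardson tableaux of shape $\lambda/\mu$ and content $\nu$.\end{thm}

\begin{lem}\label{lem-negate} Suppose $\mu\subseteq\lambda$ and $|\lambda|=|\mu|+|\nu|$. In polynomial time one can find a triple of diagrams, with $O(|\lambda|+1)$ boxes, whose odd coefficient is $-c_{\mu\nu}^\lambda$.\end{lem}
\begin{proof} For $a\geq\lambda_1$ and $b\geq\nu_1$, prepend a row to each diagram:
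\begin{equation*}
\lambda'=(a+b,\lambda),\qquad\mu'=(a,\mu),\qquad\nu'=(b,\nu).
\end{equation*}
In a Littlewood-Richardson tableau for the new triple, the first row consists of all $b$ entries equal to 1. Deleting this row and lowering the other positive entries by 1 is a bijection onto the tableaux for the old triple. It lowers $N^<$ by $(a+b)|\nu|$. Also $N(\mu')=N(\mu)+a|\mu|$ and $N(\lambda')=N(\lambda)+(a+b)|\lambda|$. Hence
\begin{equation*}
c_{\mu'\nu'}^{\lambda'}=(-1)^{b|\mu|}c_{\mu\nu}^\lambda.
\end{equation*}
Apply this once with $b$ even and $a+|\mu|$ odd, and then again with $b$ odd.\end{proof}

From now on, an overall sign $\pm$ in an equation always means a sign which can be computed in polynomial time from the data at hand. Lemma \ref{lem-negate} will remove the product of these signs at the very end.

\subsection{Chains of vertical strips}

Let $x_1,\ldots,x_n$ satisfy $x_ix_j=-x_jx_i$ for $i\neq j$. Write $x^\gamma=x_1^{\gamma_1}\cdots x_n^{\gamma_n}$, and write $x_I$ for the product of the $x_i$, $i\in I$, in increasing order. For any sequence of elements of a ring, set
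\begin{equation*}
e_k(z_1,\ldots,z_\ell)=\sum_{i_1<\ldots<i_k}z_{i_1}\cdots z_{i_k}.
\end{equation*}
Without arguments, $e_k$ means $e_k(x_1,\ldots,x_n)$.

\begin{defn} Let $\alpha\subseteq\beta$ be partitions with at most $n$ parts, and let $k=(k_1,\ldots,k_L)$ be non-negative integers with sum $|\beta|-|\alpha|$. A \textit{chain} is a sequence of partitions $\alpha=\gamma^0,\gamma^1,\ldots,\gamma^L=\beta$ in which $\gamma^t$ arises from $\gamma^{t-1}$ by adding one box to each row in a set $I_t$ of size $k_t$. Its sign is the coefficient of $x^\beta$ in $x^\alpha x_{I_1}\cdots x_{I_L}$. Let $Z(\alpha,\beta;k)$ be the sum of the signs of all chains.\end{defn}

The next lemma adds signs to the usual embedding of Kostka numbers among the Littlewood-Richardson coefficients (compare \cite{Nar}).

\begin{lem}\label{lem-embed} Let $K=\max_tk_t$ and $\rho=(LK,\ldots,2K,K)$, and put
\begin{equation*}
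\lambda=(n+\rho_1,\ldots,n+\rho_L,\beta^T),\qquad\mu=(n^L,\alpha^T),\qquad\nu=\rho+k.
\end{equation*}
Then $c_{\mu\nu}^\lambda=\pm Z(\alpha,\beta;k)$.\end{lem}
\begin{proof} Write $t$ in the boxes added at step $t$, and transpose. This identifies chains with semistandard tableaux $S$ of shape $\beta^T/\alpha^T$ and content $k$. Sorting $x^\gamma x_I$ produces the sign $(-1)^{\sum_{i\in I}\sum_{j>i}\gamma_j}$. So the sign of the chain counts the pairs $(B',B)$ of boxes of $\beta^T$ in which $B'$ is strictly to the right of $B$ and has a smaller entry, zeros included. In such a pair, $B'$ must be strictly higher than $B$. The remaining pairs counted by $N^<(S)$ are all those with $B\notin\alpha^T$ and with $B'$ strictly above and weakly to the left of $B$. Their number depends only on $\alpha$ and $\beta$. Thus $Z(\alpha,\beta;k)=\pm\sum_S(-1)^{N^<(S)}$.

The shape $\lambda/\mu$ consists of a copy of $\rho$ lying above and to the right of $\beta^T/\alpha^T$. In a Littlewood-Richardson tableau $S'$ of this shape and content $\nu$, row $t$ of $\rho$ must be filled with $t$'s. The rest is a tableau $S$ as above. Every $S$ occurs, because $\rho_t-\rho_{t+1}\geq k_{t+1}$ guarantees the Yamanouchi condition. Finally, $N^<(S')-N^<(S)$ counts pairs whose upper box is in the first $L$ rows, and this number depends only on $n$ and $k$. Now apply \eqref{eqn-rule}.\end{proof}

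%
\section{Schedules}\label{sec-schedules}
%

Consider the exterior algebra over $\Z$ on generators $\theta_1,\ldots,\theta_m$, and let $\int F$ denote the coefficient of $\theta_1\cdots\theta_m$ in $F$. A \textit{letter} is one of the elements $\theta_v$ or $-\theta_v$, and a \textit{word} is a finite sequence of letters. The goal of this section is the following result.

\begin{thm}\label{thm-simulation} Fix $R\geq1$. Let $w_1,\ldots,w_M$ be words of length at most $R$, and let $d_1,\ldots,d_M$ be positive integers with sum $m\geq1$, each $d_j$ at most the length of $w_j$. In polynomial time one can find $\alpha,\beta,k$, with $n,L=O(m)$ and $\beta_1=O(m^2)$, such that
\begin{equation*}
Z(\alpha,\beta;k)=\pm\int e_{d_1}(w_1)\cdots e_{d_M}(w_M).
\end{equation*}\end{thm}

Here is the idea. We choose the data so that every chain stays close to a baseline in which each row rests for a while and then grows by one box at every step. A growing row which is ahead of the baseline may skip a step, and so pass a box to a resting row. For two neighboring rows in a suitable state these transfers cancel, so the two rows act as a memory. The cancellation is broken, and the memory is read, when they catch up with the row above them.

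\subsection{Definition and basic properties}

\begin{defn} A \textit{schedule} with rows $1,\ldots,n$ and steps $1,\ldots,L$ consists of the following.
\begin{enumerate}
\item A division of the rows into intervals, called \textit{blocks}.
\item A time $r_i\in\lbrace1,\ldots,L,\infty\rbrace$ for each row, increasing down each block. Row $i$ is \textit{released} just after step $r_i$, and it is \textit{resting} until then.
\item A set of \textit{docked} rows. A docked row $i+1$ is a block by itself and has $r_{i+1}<r_i<\infty$.
\item A set of $m$ steps, called \textit{source steps}.
\end{enumerate}\end{defn}

A schedule determines a partition $\alpha$ by $\alpha_n=0$ and
\begin{equation}\label{eqn-alpha}
\alpha_i-\alpha_{i+1}=\begin{cases}0&\text{if }i,i+1\text{ are in the same block,}\\
r_i-r_{i+1}&\text{if }i+1\text{ is docked,}\\L&\text{otherwise.}\end{cases}
\end{equation}
The \textit{baseline} $b(t)$ and the step sizes are
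\begin{equation}\label{eqn-baseline}
b_i(t)=\alpha_i+\max(t-r_i,0),\qquad
k_t=\#\lbrace i:r_i<t\rbrace+\begin{cases}1&\text{if }t\text{ is a source step,}\\0&\text{otherwise.}\end{cases}
\end{equation}
We will take a final shape $\beta$ with $\beta_i=b_i(L)$ whenever $r_i<\infty$. A row gains at most one box per step, so a released row which falls behind the baseline can never recover. Hence every chain from $\alpha$ to $\beta$ satisfies $\gamma^t\geq b(t)$ coordinatewise for all $t$.

We work in the ring generated by the $x_i$ and the $\theta_v$, in which distinct generators anticommute and $\theta_v^2=0$. An element is \textit{even} if all its monomials have even total degree. An even element commutes with every $\theta_v$, and with every $x_i$ which does not occur in it.

Let $\pi_t$ be the linear map which keeps a monomial if its $x$-exponent $\gamma$ is a partition with $\gamma\geq b(t)$, and deletes it otherwise. Define
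\begin{equation*}
F_0=x^\alpha,\qquad F_t=\pi_t(F_{t-1}E_t),\qquad
E_t=\begin{cases}e_{k_t-1}+\theta_ve_{k_t}&\text{if }t\text{ is the }v\text{-th source step,}\\e_{k_t}&\text{otherwise.}\end{cases}
\end{equation*}
A term containing every $\theta_v$ uses $e_{k_t}$ at every step. Moving the $\theta_v$ to the left costs a sign which depends only on $|\alpha|$ and $k$. Therefore
\begin{equation}\label{eqn-extract}
Z(\alpha,\beta;k)=\pm\left(\text{coefficient of }\theta_1\cdots\theta_mx^\beta\text{ in }F_L\right).
\end{equation}
Write $F_t=x^{b(t)}\Phi_t$. We call $\Phi_t$ the \textit{state} at time $t$; thus $\Phi_0=1$.

\begin{lem}\label{lem-inequalities} Let $\gamma\geq b(t)$ be the exponent of a monomial of $F_{t-1}E_t$, and put $a=\gamma-b(t)$. The inequality $\gamma_i\geq\gamma_{i+1}$ behaves as follows.
\begin{enumerate}
\item Suppose $i,i+1$ are in the same block. For $t\leq r_i$ it is equivalent to $a_i\geq a_{i+1}$. For $t>r_i$ it holds provided that $x_{i+1}$ does not occur in $\Phi_{r_i}$.
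\item Suppose $i+1$ is docked. For $t<r_i$ it holds provided that $a_{i+1}\leq1$. For $t\geq r_i$ it is equivalent to $a_i\geq a_{i+1}$.
\item In all other cases it holds.
\end{enumerate}\end{lem}
\begin{proof} In (1), the two baselines agree for $t\leq r_i$. Afterwards the proviso gives $\gamma_{i+1}\leq\alpha_{i+1}+t-r_i=b_i(t)$. In (2), the difference $b_i(t)-b_{i+1}(t)$ is positive for $t<r_i$ and zero for $t\geq r_i$. In (3), we have $\gamma_{i+1}\leq\alpha_{i+1}+L=\alpha_i$.\end{proof}

A \textit{pairing} of a set $J$ of rows is a division of $J$ into pairs $i<j$ such that, for each pair, all rows strictly between $i$ and $j$ lie in $J$ and are paired with each other. We give each pair a \textit{label} $\zeta_{ij}$, which is a letter or zero, and put
\begin{equation*}
D=\prod_{\text{pairs}}\bigl(1+\zeta_{ij}(x_i+x_j)\bigr),\qquad
\overline{D}=\prod_{\text{pairs}}\bigl(1-\zeta_{ij}(x_i+x_j)\bigr).
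\end{equation*}
The next lemma is the basic cancellation. It is a relative of the involution which reduces sign-imbalance to domino tableaux \cite{White}, \cite{Stanley}.

\begin{lem}\label{lem-pairs} Let $G$ be an even element involving no $x_i$ with $i\in J$, and let $e_h'$ be $e_h$ in the variables outside $J$. Modulo monomials which lack some $x_i$ with $i\in J$,
\begin{equation*}
DG\,e_{|J|+h}\equiv x_J\,\overline{D}G\,e_h'.
\end{equation*}\end{lem}
\begin{proof} We induct on $|J|$. An innermost pair consists of adjacent rows. Call their variables $x,y$ and their label $\zeta$. By adjacency,
\begin{equation*}
e_{|J|+h}=xy\,g_2+(x+y)g_1+g_0,
\end{equation*}
where $g_0,g_1,g_2$ do not involve $x$ or $y$, and $g_2$ is $e_{|J|+h-2}$ in the other variables. Multiply on the left by $1+\zeta(x+y)$. Since $(x+y)^2=x^2+y^2$, the last two terms give no monomial containing both $x$ and $y$. For the first term we have
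\begin{equation*}
\bigl(1+\zeta(x+y)\bigr)xy=xy\bigl(1-\zeta(x+y)\bigr).
\end{equation*}
This element commutes with $G$ and with the other factors of $D$. Move it to the left, delete the two rows, and apply the inductive hypothesis.\end{proof}

\subsection{Four operations}\label{subsec-operations}

For a block $B$, let $U_B$ be the sum of the variables of its resting rows. Let $\pi_B$ delete the monomials whose exponents on those rows are not weakly decreasing.

\begin{defn} The state is \textit{tidy} if the set $J$ of released rows has a labeled pairing for which
\begin{equation}\label{eqn-tidy}
\Phi_t=\pm D\prod_B\Phi_B.
\end{equation}
Here $B$ runs over the blocks which still have resting rows, and $\Phi_B=\pi_B(\Phi_B)$ is an even element involving only the $\theta_v$ and the variables of those rows. We call $\Phi_B$ the \textit{load} of $B$, and we call $B$ \textit{empty} if $\Phi_B=1$. For a letter $\zeta$, the \textit{move by $\zeta$} replaces every load $\Phi_B$ by
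\begin{equation*}
\pi_B\bigl(\Phi_B(1+\zeta U_B)\bigr).
\end{equation*}\end{defn}

The factors in \eqref{eqn-tidy} commute. We will use two properties of moves.
\begin{itemize}
\item The move by $\zeta$ gives an empty block the load $1+\zeta x_i$, where $i$ is its top resting row.
\item The moves by $\zeta$ and $-\zeta$ are inverse to each other. Indeed, in their composite the terms linear in $\zeta$ cancel, and a term containing $\zeta$ twice is zero.
\end{itemize}

We build a schedule in chronological order from the four operations below, and define $\alpha$ by \eqref{eqn-alpha} when it is finished. Each operation takes a tidy state to a tidy state, and the overall sign changes only through the sorting of the baseline monomial. Our schedule will obey the following rules.
\begin{enumerate}
\item[(S1)] When a row is released, the variables of the lower rows of its block do not occur in the state.
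\item[(S2)] The expressions computed below have degree at most 1 in the variable of each docked row.
\item[(S3)] The row directly above a docked row is released only as the row $p$ of the operation Read.
\end{enumerate}
By Lemma \ref{lem-inequalities}, the partition condition in $\pi_t$ then amounts to the maps $\pi_B$, together with one extra condition which is dealt with in Read.

\vspace{0.07in}

\noindent\textbf{Wait.} Take one step which is not a source step. It has size $|J|$. By Lemma \ref{lem-pairs} with $h=0$, it negates all labels and leaves the loads unchanged.

\vspace{0.07in}

\noindent\textbf{Source.} Take the $v$-th source step. By Lemma \ref{lem-pairs} with $h=0$ and $h=1$, it negates all labels and multiplies the product of the loads on the right by
\begin{equation*}
1+\theta_v\sum_BU_B=\prod_B(1+\theta_vU_B).
\end{equation*}
After the maps $\pi_B$ are applied, this is the move by $\theta_v$.

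\vspace{0.07in}

\noindent\textbf{Pair.} Suppose that $i<j$ are the top resting rows of two blocks, that no row between them is resting, and that the two loads are $1+\zeta x_i$ and $1+\zeta x_j$. Release $i$ and $j$; this takes no step. The product of the two loads is $1+\zeta(x_i+x_j)$. So $i,j$ become a pair with label $\zeta$, and what remains of their blocks is empty. The rows between $i$ and $j$ are paired with each other, because no pair encloses a resting row.

\vspace{0.07in}

\noindent\textbf{Read.} This operation is described by the following lemma.

\begin{lem}\label{lem-read} Let $\zeta$ be a letter. Suppose that, in a tidy state, row $p$ is resting, row $p+1$ is docked, and $p+1,p+2$ form a pair with label $\zeta$ or $-\zeta$. Let $q$ be the first resting row below $p$. Suppose that each of $p,q$ is the only resting row of its block, and that both blocks are empty. Then in two or three steps we can perform the move by $\zeta$, release $p$ and $q$, and arrive at a tidy state.\end{lem}
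\begin{proof} Wait once or twice, so that the label of the pair becomes $-\zeta$, and release $p$ just after the last of these steps. That step is step $r_p$, so by Lemma \ref{lem-inequalities}(2) it imposes $a_{p+1}\leq a_p$. Since $x_p$ does not occur in the state, this deletes exactly the terms containing $x_{p+1}$. The factor belonging to the pair becomes $1-\zeta x$, where $x=x_{p+2}$.

Regard $p,p+1$ as a pair with label 0. This label stays 0, so the inequality between these two rows holds from now on. Let $J$ be the set of released rows other than $p+2$, and let $D$ belong to its pairing. Take one more step which is not a source step. It has size $|J|+1$. With $U=\sum_BU_B$, Lemma \ref{lem-pairs} gives
\begin{equation*}
x_J\,\overline{D}\,\Bigl(\prod_B\Phi_B\Bigr)(1-\zeta x)(x+U).
\end{equation*}
Row $p+2$ is also released, so only the terms containing $x$ survive. In the last two factors these terms are
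\begin{equation*}
x-\zeta x(x+U)=x\bigl(1+\zeta(x+U)\bigr)=x\,(1+\zeta x)\prod_B(1+\zeta U_B).
\end{equation*}
The initial $x$ commutes with $\overline{D}$ and with the loads, and $x_Jx$ is absorbed into the baseline. We have thus performed the move by $\zeta$, with a factor $1+\zeta x_{p+2}$ left over. The block of $q$ now has load $1+\zeta x_q$. Release $q$ and pair it with $p+2$, with label $\zeta$. The rows between $p+2$ and $q$ are paired with each other, since no pair of the original state enclosed $p$ or $q$.\end{proof}

\subsection{Computing in the exterior algebra}

A move acts on all blocks at once, but Read requires two empty blocks. We therefore need a way to keep chosen rows empty during a sequence of moves.

\begin{defn} A \textit{scaffold of depth $0$} is a block with one row. A scaffold of depth $j+1$ is obtained from one of depth $j$ by replacing each block, of height $h$ say, by a block of height 1 followed by a block of height $h+1$. The \textit{tip} of a scaffold is its last row. A \textit{cell of depth $j$} consists of the following, from top to bottom: a scaffold of depth $j$ with tip $p$, a docked row $p+1$, a one-row block $p+2$, and a scaffold of depth $j$ with tip $q$.\end{defn}

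\begin{example} The scaffolds of depths $1,2,3$ have block heights
\begin{equation*}
(1,2),\qquad(1,2,1,3),\qquad(1,2,1,3,1,2,1,4).
\end{equation*}
In general a scaffold of depth $j$ has $2^{j+1}-1$ rows.\end{example}

Suppose the resting rows in some interval form a scaffold of depth $j+1$ with all blocks empty, and a move is made. Apply Pair to its first and second blocks, to its third and fourth blocks, and so on. The rows still resting form a scaffold of depth $j$, with the same tip and with all blocks empty. We call this \textit{trimming}. So if an empty scaffold of depth $j$ is trimmed after each of $j$ consecutive moves, only its tip remains resting, and the block of the tip is empty.

\begin{proof}[Proof of Theorem \ref{thm-simulation}] We first list the moves, grouped into \textit{rounds}. For $v=1,\ldots,m$ there is a \textit{storing round}, with moves by
\begin{equation*}
\theta_v,\ -\theta_v.
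\end{equation*}
After these, for each $w_j=(\zeta_1,\ldots,\zeta_\ell)$ there is a \textit{word round}, with moves by
\begin{equation*}
-\zeta_\ell,\ldots,-\zeta_1,\ \zeta_1,\ldots,\zeta_\ell.
\end{equation*}
The moves of each round compose to the identity. Hence a round does not change the load of a block in which it releases no row.

Next we list the rows. The first move of a storing round needs none. Every other move has a cell of its own, of depth $i-1$ if it is the $i$-th move of its round. We say that this cell \textit{stores $v$} if the move is by $\theta_v$ or $-\theta_v$. In addition, the round of a word of length $\ell$ has an \textit{output scaffold} of depth $\ell$. Stack all cells and output scaffolds in any order.

The schedule is given by three instructions.
\begin{enumerate}
\item Make the first move of the $v$-th storing round by Source. Immediately afterwards, apply Pair to the rows $p+1,p+2$ of every cell which stores $v$.
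\item Make every other move by applying Read to its cell.
\item Trim each scaffold of depth $j$ after each of the first $j$ moves of the round to which it belongs.
\end{enumerate}

We check, in chronological order, that these instructions can be carried out. A block in which no row has yet been released is empty at the start of a round. So in (1) the two loads are $1+\theta_vx_{p+1}$ and $1+\theta_vx_{p+2}$, and Pair applies. Until the cell is read, the label of this pair changes only by signs. For the same reason every scaffold is empty at the start of its own round, so (3) is possible. Just before the $i$-th move of a round, the two scaffolds in the cell of that move have been trimmed $i-1$ times. Only their tips $p,q$ are resting, and their blocks are empty. Thus Lemma \ref{lem-read} applies in (2).

Rule (S1) holds for every use of Pair and Read. Rule (S3) holds because trimming never releases a tip. A docked row is released during the storing rounds, and until then its load is always $1$ or of the form $1+\theta_vx_{p+1}$. Afterwards it belongs to a pair. This gives (S2).

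At the end, the only resting rows are the tips of the output scaffolds. Let $z_j$ be the variable of the tip belonging to $w_j=(\zeta_1,\ldots,\zeta_\ell)$. Halfway through its round, this tip is the only resting row of an empty block. At the end of the round its load is therefore
\begin{equation*}
(1+\zeta_1z_j)\cdots(1+\zeta_\ell z_j)=\sum_d(-1)^{\binom{d}{2}}e_d(w_j)z_j^d,
\end{equation*}
and later rounds do not change it. Hence
\begin{equation}\label{eqn-final}
\Phi_L=\pm D\prod_{j=1}^M\Bigl(\sum_d(-1)^{\binom{d}{2}}e_d(w_j)z_j^d\Bigr).
\end{equation}

Obtain $\beta$ from $b(L)$ by adding $d_j$ boxes to the row of $z_j$, for each $j$. This is a partition: $b(L)$ is one by \eqref{eqn-alpha}, and the row above that of $z_j$ is released at least $d_j$ steps before the end. Since $\sum_jd_j=m$, we have $|\beta|-|\alpha|=\sum_tk_t$. By \eqref{eqn-extract}, $Z(\alpha,\beta;k)$ is, up to a known sign, the coefficient of $\theta_1\cdots\theta_mz_1^{d_1}\cdots z_M^{d_M}$ in \eqref{eqn-final}. Only the constant term of $D$ contributes. Moving the powers $z_j^{d_j}$ to the right costs a sign depending only on the $d_j$. This proves the formula.

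Finally, $M\leq m$, so there are at most $2m+2Rm$ moves. Each takes at most three steps, and each cell or output scaffold has at most $2^{2R+1}$ rows. So $n,L=O(m)$ and $\beta_1\leq nL$. To write down the schedule one needs to track only the signs of the labels, never the loads. The construction therefore takes polynomial time.\end{proof}

%
\section{Universality}
%

\subsection{From circuits to odd coefficients}\label{subsec-circuits}

Let $\Gamma$ be a Boolean circuit with inputs $u_0,\ldots,u_h$ and with gates of fan-in at most two. Its \textit{size} is the total number of inputs and gates. Put
\begin{equation*}
\gap(\Gamma)=\sum_{u:\ \Gamma(u)=1}(-1)^{u_0}.
\end{equation*}
Encoding a counting problem as a top coefficient in an exterior algebra is a standard device. We need an encoding whose factors have the special form allowed by Theorem \ref{thm-simulation}.

\begin{prop}\label{prop-circuit} From a circuit $\Gamma$ of size $g$ one can compute, in polynomial time, words $w_j$ of length at most 12 on $m=O(g)$ generators and numbers $d_j\in\lbrace1,2\rbrace$ which satisfy the hypotheses of Theorem \ref{thm-simulation} and
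\begin{equation*}
\gap(\Gamma)=\pm\int e_{d_1}(w_1)\cdots e_{d_M}(w_M).
\end{equation*}\end{prop}
\begin{proof} Take a Boolean variable for each input and each gate. Impose one constraint for each gate, saying that it is evaluated correctly, and one saying that the output is 1. Add a vacuous constraint on each input, so that every variable lies in some constraint. Each constraint involves at most three variables and has between one and four solutions. The common solutions correspond bijectively to the accepted inputs.

For each constraint $C$, each variable $u$ in $C$, and each $\epsilon\in\lbrace0,1\rbrace$, let $y_{C,u,\epsilon}$ be the product of two new consecutive generators. These elements are central and square to zero. Define
\begin{equation*}
P_u=\prod_{C\ni u}y_{C,u,0}+\delta_u\prod_{C\ni u}y_{C,u,1},\qquad
P_C=\sum_{\sigma\text{ solves }C}\ \prod_{u\in C}y_{C,u,1-\sigma(u)},
\end{equation*}
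where $\delta_{u_0}=-1$ and all other $\delta_u$ equal 1. A term of $\prod_uP_u\prod_CP_C$ chooses a value of each variable and a solution of each constraint. It contains every $y$ exactly once if these choices agree, and it is zero otherwise. Hence
\begin{equation*}
\gap(\Gamma)=\int\prod_uP_u\prod_CP_C.
\end{equation*}
Each factor is homogeneous of positive degree and is a sum of at most four signed monomials. The degrees add up to the number of generators, which is $O(g)$. We now simplify the factors in two stages.

First, suppose a factor $P$ has degree $d\geq3$. Write $P=\sum_{i=1}^rY_iW_i$, where $r\leq4$ and $Y_i,W_i$ are signed monomials of degrees $d-2$ and $2$. With $2r$ new generators $\phi_i,\psi_i$, replace $P$ by
\begin{equation*}
\Bigl(\sum_{i=1}^rY_i\phi_i\Bigr)\Bigl(\sum_{i=1}^r\psi_i\Bigr)\prod_{i=1}^r(W_i+\phi_i\psi_i).
\end{equation*}
Consider a nonzero term which contains all the new generators and uses $Y_i\phi_i$. It must take $W_i$ from the $i$-th binomial, hence $\psi_i$ from the second sum, and $\phi_j\psi_j$ from every other binomial. These terms add up to $P\prod_i\phi_i\psi_i$, so the integral is unchanged. The new factors have degrees $d-1$, 1, and 2, and at most four terms each. After $O(g)$ such replacements, all factors have degree 1 or 2.

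A factor of degree 1 is $e_1$ of a word of length at most 4. A factor of degree 2 has the form $P=\sum_{i=1}^ra_ib_i$, where $r\leq4$ and $a_i,b_i$ are letters. Take $r$ new generators $\eta_i$ and put
\begin{equation*}
\xi_i=e_1(a_i,b_i,\eta_i),\qquad w=(a_1,b_1,\eta_1,\ldots,a_r,b_r,\eta_r).
\end{equation*}
Then
\begin{equation*}
e_2(w)=P+\sum_i\xi_i\eta_i+\sum_{i<j}\xi_i\xi_j.
\end{equation*}
Since $\xi_i^2=0$, we get $e_2(w)\xi_1\cdots\xi_r=P\xi_1\cdots\xi_r$. The part of this containing all the $\eta_i$ is $P\eta_1\cdots\eta_r$. So replacing $P$ by $e_2(w)\xi_1\cdots\xi_r$ changes the integral only by a sign determined by the degrees of the factors.

Both kinds of replacement raise the total degree and the number of generators by the same bounded amount. Thus $\sum_jd_j=m=O(g)$ at the end.\end{proof}

\begin{thm}[Universality of the odd rule]\label{thm-main} From a circuit $\Gamma$ of size $g$ one can compute, in polynomial time, diagrams $\lambda,\mu,\nu$ with $O(g^3)$ boxes such that
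\begin{equation*}
c_{\mu\nu}^\lambda=\gap(\Gamma).
\end{equation*}
Consequently, a function $f$ is in $\GapP$ if and only if there is a polynomial time map $X\mapsto(\lambda,\mu,\nu)$, with output in unary, such that $f(X)=c_{\mu\nu}^\lambda$ for all $X$.\end{thm}
\begin{proof} Apply Proposition \ref{prop-circuit}, then Theorem \ref{thm-simulation} with $R=12$, and then Lemma \ref{lem-embed}. We obtain a triple whose odd coefficient is $\gap(\Gamma)$ times a known sign. It has $O(g^3)$ boxes, because $n$, $L$, and $K$ are $O(g)$ and $\beta_1=O(g^2)$. If the sign is $-1$, apply Lemma \ref{lem-negate}.

Now let $f=f_0-f_1$ with $f_0,f_1\in\sP$. Given $X$, pad the witnesses for $f_0(X)$ and $f_1(X)$ to a common length $h$. The usual simulation of polynomial time algorithms by circuits produces, in polynomial time, a circuit which accepts $(u_0,\ldots,u_h)$ exactly when $(u_1,\ldots,u_h)$ is a witness for $f_{u_0}(X)$. Its gap is $f(X)$. The opposite implication follows from Theorem \ref{thm-rule}.\end{proof}

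\subsection{Cancellation-free rules}\label{subsec-consequences}

The classes $\CP$, $\PP$, and $\oP$ consist of the languages
\begin{equation*}
\lbrace X:f(X)=0\rbrace,\qquad\lbrace X:f(X)>0\rbrace,\qquad\lbrace X:f(X)\text{ is odd}\rbrace,
\end{equation*}
respectively, for $f\in\GapP$. The class $\GapP$ contains the polynomial time computable integer functions and is closed under sums, differences, and products \cite{FFK}. A language is in $\UP$ if its characteristic function is in $\sP$. We have $\UP\subseteq\mathsf{NP}\subseteq\PP$, and $\PP$ is closed under complement. So $\UP=\PP$ would give $\mathsf{NP}=\mathsf{coNP}$ and collapse the polynomial hierarchy.

\begin{cor}\label{cor-complete} For diagrams given in unary, and under polynomial time many-one reductions,
\begin{enumerate}
\item deciding whether $c_{\mu\nu}^\lambda=0$ is $\CP$-complete,
\item deciding whether $c_{\mu\nu}^\lambda>0$ is $\PP$-complete, and
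\item deciding whether $c_{\mu\nu}^\lambda$ is odd is $\oP$-complete.
\end{enumerate}
Statement (3) is also true of the classical Littlewood-Richardson coefficients.\end{cor}
\begin{proof} Membership follows from Theorem \ref{thm-rule}, and hardness from Theorem \ref{thm-main}. By \eqref{eqn-rule}, the odd and classical coefficients agree modulo 2.\end{proof}

The proof of the next theorem combines Theorem \ref{thm-main} with an argument about closure properties of $\sP$, of the kind introduced by Ogiwara and Hemachandra \cite{OH}.

\begin{thm}\label{thm-no-rule} The function $(\lambda,\mu,\nu)\mapsto|c_{\mu\nu}^\lambda|$ is in $\sP$ if and only if $\UP=\PP$.\end{thm}
\begin{proof} Suppose it is in $\sP$. By Theorem \ref{thm-main}, $|f|\in\sP$ for every $f\in\GapP$. Let $A=\lbrace X:f(X)>0\rbrace$ be a language in $\PP$. The function
\begin{equation*}
h=|f|-|f-1|+1
\end{equation*}
is in $\GapP$, and it equals 2 on $A$ and 0 elsewhere. Hence $h=|h|$ is in $\sP$. Counting unordered pairs of distinct witnesses for $h$ shows that the characteristic function of $A$ is in $\sP$. So $A\in\UP$.

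Conversely, suppose $\UP=\PP$. Consider the quadruples $(\lambda,\mu,\nu,j)$, with $j\geq1$ written in binary, such that $(c_{\mu\nu}^\lambda)^2-j^2+1>0$. They form a language in $\PP$. So there is a polynomial time verifier for which each such quadruple has exactly one witness and no other quadruple has any. Then $|c_{\mu\nu}^\lambda|$ counts the pairs consisting of a number $j$ and a witness for $(\lambda,\mu,\nu,j)$. By \eqref{eqn-rule}, these $j$ have polynomially many digits.\end{proof}

In particular, the appeal to a complexity hypothesis cannot be avoided: an unconditional proof that there is no cancellation-free rule would prove $\mathsf{P}\neq\PP$. Much weaker kinds of positive formula are excluded as well.

\begin{cor} Suppose some function in $\sP$ vanishes on exactly the same triples as $c_{\mu\nu}^\lambda$. This would be the case, for example, if $(c_{\mu\nu}^\lambda)^2$ were in $\sP$. Then the polynomial hierarchy collapses to its second level.\end{cor}
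\begin{proof} The vanishing problem would be in $\mathsf{coNP}$, so $\CP=\mathsf{coNP}$ by Corollary \ref{cor-complete}. This equality implies the stated collapse \cite[Section 3.1]{IPP}.\end{proof}

\begin{rem} The Yamanouchi condition plays no part in the difficulty. By the proof of Lemma \ref{lem-embed}, the sums $\sum_S(-1)^{N^<(S)}$ over all semistandard tableaux of a given skew shape and content already realize every function in $\GapP$, up to a known sign. On the other hand, our construction relies on the freedom to choose the inner shape. It does not decide whether the odd Kostka numbers of \cite{EK}, which belong to straight shapes, admit a cancellation-free rule.\end{rem}

\end{document}
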